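# A complete cohomology invariant for class DIII topological insulators up to dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Nittis and Gomi attached a cohomology class to a band insulator of class DIII, provided that the involutive base has a fixed point and the FKMM invariant vanishes. They used it to classify insulators over the circle, the 2-sphere and the 2-torus. We construct a finer class that needs neither hypothesis and is a complete invariant over every finite involutive complex of dimension at most four. The only exception is minimal rank in dimension four. We prove that no characteristic classes in ordinary equivariant cohomology are complete in dimension five. For connected bases with a fixed point, we compute exactly what our class misses in both borderline cases.

## 1. Introduction

Let $G=\mathbb Z_2$. Let $X$ be a finite $G$-CW complex with involution $\tau$, fixed set $F$ and orbit space $Y$. Write $H_G^*$ for Borel cohomology and $\mathbb Z(1)$ for the sign module. Let $a\in H^1(BG;\mathbb Z(1))$ be the generator and $w$ its reduction mod 2. Unspecified coefficients are $\mathbb Z$.

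Let $W_n$ be $U(2n)$ with the involution $A\mapsto -A^t$. A *sewing matrix* of rank $2n$ is an equivariant map $q:X\to W_n$. Once the symmetries are put in standard form, the homotopy classes of class DIII insulators with $4n$ bands form the set
$$\operatorname{Sew}_{2n}(X)=[X,W_n]_G$$
(see [DG, §2.1]). As in [DG], all invariants are relative to this choice of standard form.

Put $Q=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$, and base $W_n$ at $Q\oplus\dots\oplus Q$. The colimit of the sets $\operatorname{Sew}_{2n}(X)$ under $q\mapsto q\oplus Q$, with direct sum as addition, is $KR^{-3}(X)$ [BL].

### 1.1 Previous results

For $X$ connected and $F\ne\emptyset$, De Nittis and Gomi [DG, Theorem 2.11] construct homomorphisms
$$\kappa:KR^{-3}(X)\to H^2_G(X,F;\mathbb Z(1)),\qquad \nu:\ker\kappa\to H^1(X)/H^1_G(X,F;\mathbb Z(1)).$$
Here $\kappa$ is the FKMM invariant. They show that these maps classify over $S^1$, $S^2$ and $T^2$ with the time-reversal involution. They conjecture a classification over one-dimensional complexes [DG, Remark 3.9].

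The other results that I know of are the following.

- Manzoni, Monaco and Peluso [MMP, Theorem 5.12] give the homotopy classification in every rank over tori of dimension at most two.
- The stable groups of the standard spheres and tori are known in all dimensions [Ki], and stability ranges are studied in [KZ]. Numerical invariants on three-dimensional tori appear in [SRFL] and [Sh].
- Gomi and Thiang attach a Real gerbe to $SU(2n)$-valued sewing matrices. They point out that there is no universal Real gerbe on the whole unitary group [GT, §6.4].
- For general $X$ there are Atiyah–Hirzebruch spectral sequences [Du, KW, SSG]. The stable group in dimension at most two can be read off from them. From dimension three on, one must determine differentials and extensions.

### 1.2 New results

Let $P=\mathbb{CP}^1$ with the free involution $\ell\mapsto\ell^\perp$, and let $P_1\subset P$ be the equator. Define
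$$\mathcal H^k(X)=H^k_G\big(P\times X,\;P_1\times F;\;\mathbb Z(1)\big).$$
If $F$ is finite, then $\mathcal H^3(X)$ is simply $H^3((P\times X)/G;\mathbb Z(1))$, by (4) below.

Let $C^*(X)$ be the cellular cochain complex. Put $C_\pm=(1\pm\tau)C^*(X)$, with cohomology $H^*_\pm(X)$. Then $C_-=\ker(1+\tau)$ and $H^k_-(X)=H^k_G(X,F;\mathbb Z(1))$. The sequence $0\to C_-\to C^*(X)\to C_+\to0$ has a connecting map $\mathsf k:H^k_+\to H^{k+1}_-$, and gives the exact sequence
$$H^1_-(X)\to H^1(X)\xrightarrow{1+\tau}H^1_+(X)\xrightarrow{\mathsf k}H^2_-(X)\to H^2(X).\tag{1}$$
The pair $(\det q,\operatorname{Pf}q|_F)$ defines a class $\mathfrak p(q)\in H^1_+(X)$ by Lemma 2.2.

**Theorem A.** *Every sewing matrix $q$ on any $X$ has a class $\mathfrak d(q)\in\mathcal H^3(X)$. It is natural in $X$, invariant under homotopy and under $q\mapsto q\oplus Q$, and has the following properties.*

*(i) The map $\mathfrak d:\operatorname{Sew}_{2n}(X)\to\mathcal H^3(X)$ is bijective if $n\ge2$ and $\dim X\le4$, or if $n=1$ and $\dim X\le3$. In each case it is surjective one dimension higher.*

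*(ii) There is a natural exact sequence*
$$H^0_+(X)\xrightarrow{a^2\mathsf k}H^3_-(X)\xrightarrow{\;j\;}\mathcal H^3(X)\xrightarrow{\;\int\;}H^1_+(X)\xrightarrow{a^2\mathsf k}H^4_-(X).\tag{2}$$
*One has $\int\mathfrak d(q)=\mathfrak p(q)$ and $\kappa(q)=\mathsf k\,\mathfrak p(q)$. Whenever $\nu_q$ is defined, $\mathfrak p(q)=(1+\tau)\nu_q$. Thus $\mathfrak d$ determines $\kappa$ and $\nu$.*

*(iii) Let $\rho:H^1_+(X)\to H^1_G(X,F;\mathbb Z_2)$ be reduction mod 2, and let $\operatorname{Bock}$ be the Bockstein of $\mathbb Z(1)\xrightarrow{2}\mathbb Z(1)\to\mathbb Z_2$. Then*
$$\mathfrak d(q\oplus q')=\mathfrak d(q)+\mathfrak d(q')+j\operatorname{Bock}\big(\rho\mathfrak p(q)\cup\rho\mathfrak p(q')\big).$$
*There is a function $h:H^1_+(X)\to\operatorname{im}j$, zero if $b_1(Y)=0$, such that $\mathfrak d'=\mathfrak d-h\circ\mathfrak p$ is additive. For $\dim X\le4$, the map $\mathfrak d'$ is a group isomorphism*
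$$KR^{-3}(X)\;\cong\;H^3_G(P\times X,\,P_1\times F;\,\mathbb Z(1)).$$

No other choice of characteristic classes improves the dimension bounds for completeness in (i). To state this, call a contravariant functor $\mathsf h$ on finite $G$-CW complexes *ordinary* if there are abelian groups $A_i$ with
$$\mathsf h(G_+\wedge Z)\cong \mathsf h(\mathrm{pt})\times\prod_i\widetilde H^i(Z;A_i),$$
naturally in pointed finite complexes $Z$. Examples are Borel and Bredon cohomology with any coefficients, absolute or relative to the fixed set, the groups $\mathcal H^k$, and all products of these.

**Theorem B.** *For each $n$ there are a connected $X$ with one fixed point and a sewing matrix $q$ of rank $2n$ on $X$ such that:*

- *$\dim X=5$ if $n\ge2$, and $\dim X=4$ if $n=1$;*
- *$q$ is not homotopic to the constant sewing matrix, and $[q]\ne0$ in $KR^{-3}(X)$ if $n\geq2$;*
- *every natural transformation from $\operatorname{Sew}_{2n}$ to an ordinary functor takes the same value on $q$ and on the constant.*

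We also compute what $\mathfrak d$ misses in these two cases.

**Theorem C.** *Let $X$ be connected and $F\neq\emptyset$.*

*(i) If $\dim X\le5$ and $n\ge2$, then $\operatorname{Sew}_{2n}(X)=KR^{-3}(X)$, and there is an exact sequence*
$$H^2_-(X)\xrightarrow{a^3}H^5(Y)\to KR^{-3}(X)\xrightarrow{\mathfrak d'}\mathcal H^3(X)\to0.$$
*The first map is multiplication by $a^3$ followed by $H^5_G(X,F)=H^5(Y,F)\to H^5(Y)$.*

*(ii) Let $\dim X\le4$, let $q$ have rank two, and let $v\in H^1(Y;\mathbb Z_2)$ be the reduction of $[\det q]$. The classes in $\operatorname{Sew}_2(X)$ with invariant $\mathfrak d(q)$ are in bijection with the cokernel of*
$$H^2_-(X)\to H^4_G(X,F;\mathbb Z_2),\qquad z\mapsto\bar z^2+(w^2+wv)\bar z,$$
*where $\bar z$ is the reduction of $z$ mod 2.*

Section 7 finds the kernel and image of $\nu$ up to dimension four and proves the conjecture of [DG]. It also gives a closed formula for $KR^{-3}$ of closed 3-manifolds with a non-free involution.

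The use of $P$ for quaternionic problems goes back to Atiyah's space $S^{3,0}$ [At] and to the characteristic classes of dos Santos and Lima-Filho [dSLF]. Comparing a classifying space with a space that represents cohomology is the method used for class AII in [DG2]. Theorem C(ii) uses a twisted form of Steenrod's classification argument [St].

## 2. The groups $\mathcal H^k$

Give $P$ the cells $e_i,\tau e_i$ for $i=0,1,2$, with $\partial e_1=(1-\tau)e_0$ and $\partial e_2=(1+\tau)e_1$. Its 1-skeleton is $P_1$, and we orient it by $[P]=(1-\tau)e_2$.

The action on $P\times X$ is free, so $\mathcal H^*(X)$ is computed by anti-invariant cochains vanishing on $P_1\times F$. Such a cochain is determined by its values $\alpha(\sigma),\beta(\sigma),\gamma(\sigma)$ on the cells $e_2\times\sigma$, $e_1\times\sigma$, $e_0\times\sigma$. Hence $\mathcal H^*(X)$ is the cohomology of the complex
$$\begin{gathered}
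D^k=C^{k-2}(X)\oplus C^{k-1}(X,F)\oplus C^k(X,F),\\
D(\alpha,\beta,\gamma)=\big(\delta\alpha+(1-\tau)\beta,\;-\delta\beta+(1+\tau)\gamma,\;\delta\gamma\big).
\end{gathered}\tag{3}$$
Using relative cochains makes $\mathcal H^*$ a cohomology theory on $G$-CW pairs. Note that $\mathcal H^3(\mathrm{pt})=0$.

Define chain maps
$$j:C^k_-\to D^k,\quad\gamma\mapsto(0,0,\gamma),\qquad\qquad \textstyle\int:D^k\to C_+^{k-2},\quad(\alpha,\beta,\gamma)\mapsto(1+\tau)\alpha .$$
They are pullback from $X$ and evaluation on $[P]$.

**Lemma 2.1.** *The sequence (2) is exact. If $X$ is connected and $F\ne\emptyset$, then $j$ is injective on $H^3_-(X)$.*

*Proof.* The chain map $\int$ is onto. The complex $(\ker\int)/j(C_-)$ is the total complex of a double complex with rows
$$0\to C^k(X,F)/C^k_-\xrightarrow{1+\tau}C^k(X,F)\xrightarrow{1-\tau}C^k_-\to0.$$
These rows are exact because $C^k(X,F)$ is a free $\mathbb Z[G]$-module. So $j:C_-\to\ker\int$ is a quasi-isomorphism, and we obtain a long exact sequence.

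To find its connecting map, take a cocycle $x=(1+\tau)\alpha$. Choose $\beta,\gamma$ vanishing on $F$ with $\delta\alpha=-(1-\tau)\beta$ and $\delta\beta=(1+\tau)\gamma$. Then $D(\alpha,\beta,\gamma)=j(\delta\gamma)$, while $\mathsf k[x]=[\delta\alpha]$.

Up to sign, $[\delta\alpha]\mapsto[\delta\gamma]$ is the composite of the connecting maps on $H_G^*(X,F;-)$ for
$$0\to\mathbb Z\to\mathbb Z[G]\to\mathbb Z(1)\to0,\qquad0\to\mathbb Z(1)\to\mathbb Z[G]\to\mathbb Z\to0.$$
Each of these is multiplication by $a$. The sign is irrelevant since $2a=0$.

If $X$ is connected and $F\neq\emptyset$, then $H^0_+(X)=H^0_+(\mathrm{pt})$. The first map in (2) then vanishes by naturality, since $H^3_-(\mathrm{pt})=0$. ∎

The anti-invariant cochains of $P_1\times F$ form the cone of multiplication by 2 on $C^*(F)$. Thus $H^k_G(P_1\times F;\mathbb Z(1))=H^{k-1}(F;\mathbb Z_2)$, and there is an exact sequence
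$$H^1(F;\mathbb Z_2)\to\mathcal H^3(X)\to H^3_G(P\times X;\mathbb Z(1))\to H^2(F;\mathbb Z_2).\tag{4}$$
The same holds relative to a fixed base point.

The complex $C_+$ consists of the invariant cochains that are even on the cells of $F$. It is therefore the kernel of $C^*(Y)\to C^*(F;\mathbb Z_2)$, which gives the exact sequence
$$H^0(Y)\to H^0(F;\mathbb Z_2)\to H^1_+(X)\to H^1(Y)\to H^1(F;\mathbb Z_2).\tag{5}$$
In particular, the torsion of $H^1_+(X)$ is the image of $H^0(F;\mathbb Z_2)$.

**Lemma 2.2.** *$H^1_+(X)$ is naturally the group of homotopy classes of pairs $(d,p)$, where $d:Y\to U(1)$, $p:F\to U(1)$ and $p^2=d|_F$.*

*Proof.* Deform the pair so that $d$ and $p$ equal 1 at all vertices. The winding numbers of $d$ along the edges then form a cocycle in $C^1_+$.

Every cocycle arises in this way. Since $U(1)=K(\mathbb Z,1)$, we can build $p$ from half of its restriction to $F$, and then extend $p^2$ over $Y$ with the prescribed winding numbers. The same argument on $X\times[0,1]$ shows that two pairs are homotopic exactly when their cocycles differ by an element of $\delta C^0_+$. ∎

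## 3. The universal class

We use the following classical facts.

- The groups $\pi_1,\pi_2,\pi_3$ of $W_n$ are $\mathbb Z,0,\mathbb Z$. The generators $x_1=[\det]\in H^1(W_n)$ and $x_3\in H^3(W_n)$ evaluate to $\pm1$ on the generators of $\pi_1$ and $\pi_3$. Also $H^2(W_n)=0$.
- $\pi_4(W_1)=\mathbb Z_2$, and $\pi_4(W_n)=0$ for $n\ge2$.
- The fixed set $W_n^G\cong U(2n)/Sp(n)$ is connected, and $W_1^G$ is a circle. The groups $\pi_1,\dots,\pi_4$ of $W_n^G$ are $\mathbb Z,0,0,0$. The Pfaffian is an isomorphism on $\pi_1$, so $\pi_1W_n^G\to\pi_1W_n$ is multiplication by 2.

On $W_1$ use the coordinate $g=Q^{-1}A$. The involution becomes
$$g\mapsto Q^{-1}g^tQ=\operatorname{adj}g=\det(g)\,g^{-1}.$$
Consider
$$\Sigma=\{(\ell,g)\in P\times U(2):\ g|_\ell=\mathrm{id}\}.$$
This is a section of the bundle $P\times U(2)\to P\times U(1)$, $(\ell,g)\mapsto(\ell,\det g)$. So it is a closed submanifold of codimension three.

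If $g$ has eigenvalues $1$ and $\mu$ on $\ell$ and $\ell^\perp$, then $\operatorname{adj}g$ has eigenvalues $\mu$ and $1$ there. Hence $\Sigma$ is invariant. The involution on $\Sigma\cong P\times U(1)$ is $(\ell,\mu)\mapsto(\ell^\perp,\mu)$, which reverses orientation.

The involutions of $P$ and $U(2)$ both reverse orientation, so their product preserves it. Therefore the involution reverses the co-orientation of $\Sigma$, and the Thom class of $\Sigma/G$ defines a class
$$u'\in H^3_G(P\times W_1;\mathbb Z(1)).$$

The cycle $\{\ell\}\times SU(2)$ is a fibre of the bundle above, so it meets $\Sigma$ transversally in one point. The cycle $P\times\{\operatorname{diag}(z,-1):|z|=1\}$ meets $\Sigma$ only at $z=1$, $\ell=[1:0]$. This intersection is also transversal. Indeed, write $\ell=[1:\lambda]$. The function $(g-1)(1,\lambda)^t$ vanishes on $\Sigma$, and its restriction $(z-1,-2\lambda)$ to the cycle has injective derivative.

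Let $s\in H^2(P)$ be dual to $[P]$. After choosing the co-orientation and the sign of $x_3$, the non-equivariant class underlying $u'$ is therefore
$$1\times x_3+s\times x_1.\tag{6}$$

Since $W_1^G$ is a circle, (4) shows that $u'$ lifts to a class $u_1\in\mathcal H^3(W_1)$, in at most two ways. Fix one lift once and for all.

The inclusions $W_1\subset W_n$ and $W_1^G\subset W_n^G$ are 4-connected. The Serre spectral sequences over $P/G$ and $P_1/G$ then give $\mathcal H^k(W_n,W_1)=0$ for $k\le4$. So $u_1$ extends uniquely to $u_n\in\mathcal H^3(W_n)$. By uniqueness, $u_{n+1}$ restricts to $u_n$. Each $u_n$ has underlying class (6).

**Definition.** For a sewing matrix $q:X\to W_n$, put $\mathfrak d(q)=q^*u_n$.

This class is natural, and invariant under homotopy and under $q\mapsto q\oplus Q$. By (4), it does not depend on the choice of lift when $H^1(F;\mathbb Z_2)=0$.

## 4. Proof of Theorem A

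### Part (i)

Let $K$ be a topological abelian group of type $K(\mathbb Z,3)$, with $G$ acting by $-1$. For a free $G$-CW pair $(Z,Z')$, obstruction theory [Br] gives
$$H^3_G(Z,Z';\mathbb Z(1))=[(Z,Z'),(K,0)]_G.$$
Let $M=\operatorname{Map}(P,K)$, with the action $(\tau f)(\ell)=-f(\ell^\perp)$. Let $M_0\subset M^G$ consist of the equivariant maps vanishing on $P_1$. The exponential law gives
$$\mathcal H^3(X)=[(X,F),(M,M_0)]_G.$$
So $u_n$ is represented by an equivariant map $U:(W_n,W_n^G)\to(M,M_0)$, and $\mathfrak d$ is composition with $U$.

We have $\pi_kM=H^{3-k}(P)$, which is $\mathbb Z$ for $k=1,3$ and zero otherwise. The map $U_*$ on $\pi_k$ is the slant product of (6) with the Hurewicz image. It is therefore an isomorphism for $k=1,3$.

Restriction to a hemisphere identifies $M_0$ with $\Omega^2K$, which is a $K(\mathbb Z,1)$. The map $\pi_1M_0\to\pi_1M$ is the forgetful map $\mathcal H^2(\mathrm{pt})\to H^2(P)$. In the notation of (3), it sends $\alpha$ to $(1+\tau)\alpha=2\alpha$. Since $\pi_1W_n^G\to\pi_1W_n$ is also multiplication by 2, the map $\pi_1W_n^G\to\pi_1M_0$ is an isomorphism.

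It follows that $W_n\to M$ and $W_n^G\to M_0$ are both $r$-connected, where $r=5$ for $n\ge2$ and $r=4$ for $n=1$.

Replace $M$ and $M_0$ by the mapping cylinders of these two maps. If $\dim X\le r$, an equivariant map $(X,F)\to(M,M_0)$ can be deformed into $W_n$ one orbit of cells at a time. Fixed cells are deformed inside $M_0$. For a free orbit, deform one cell inside $M$ and extend equivariantly. The deformation can be taken constant on any invariant subcomplex that already maps into $W_n$.

Applied to $X$, this proves surjectivity for $\dim X\le r$. Applied to $X\times[0,1]$ relative to its ends, it proves injectivity for $\dim X<r$. ∎

### Part (ii)

Exactness is Lemma 2.1. By naturality, it suffices to check the identities for $\int\mathfrak d$ and $\kappa$ when $q$ is the identity of $W_n$.

Since $W_n^G$ is connected, (5) shows that $H^1_+(W_n)\to H^1(W_n/G)$ is injective. So is $H^1(W_n/G)\to H^1(W_n)$, because the transfer shows that its kernel is torsion. Both $\int u_n$ and $\mathfrak p(\mathrm{id})$ map to $x_1\in H^1(W_n)$. Hence they are equal, and they generate $H^1_+(W_n)\cong\mathbb Z$.

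The class $x_1$ is invariant and $H^2(W_n)=0$. So (1) gives $H^2_-(W_n)=\mathbb Z_2$, generated by $\mathsf k\,\mathfrak p(\mathrm{id})$. The FKMM invariant is natural, and in every even rank it is nonzero on some sewing matrix over $S^2$ [DG, §4.1]. Hence $\kappa(\mathrm{id})$ is this generator.

Finally, $\nu_q$ is by definition the class of a map $p:X\to U(1)$ with $\det q=p\cdot\tau^*p$ and $p|_F=\operatorname{Pf}q|_F$. Under Lemma 2.2, the pair $(p\cdot\tau^*p,\,p|_F)$ has class $(1+\tau)[p]$. By (1), this class determines $\nu_q$. ∎

### Part (iii)

Put
$$B(x,x')=j\operatorname{Bock}(\rho x\cup\rho x'),\qquad\Delta(q,q')=\mathfrak d(q\oplus q')-\mathfrak d(q)-\mathfrak d(q').$$
Since $U(2n)$ is connected, $q$ is homotopic to $R^tqR$ for every constant unitary $R$. So we may permute diagonal blocks freely.

Take $q,q'$ to be the two projections of $W_n\times W_{n'}$. Both $\Delta(q,q')$ and $B(\mathfrak pq,\mathfrak pq')$ vanish on $W_n\vee W_{n'}$. They therefore come from $\mathcal H^3(\Lambda,*)$, where $\Lambda=W_n\wedge W_{n'}$.

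The space $\Lambda^G$ is simply connected. By (4), $\mathcal H^3(\Lambda,*)$ thus injects into $H^3_G(P\times\Lambda,P\times*;\mathbb Z(1))$. In degrees at most three, the only reduced cohomology of $\Lambda$ is $H^2=\mathbb Z$, with trivial action. The Serre spectral sequence now gives
$$|\mathcal H^3(\Lambda,*)|\le|H^1(\mathbb{RP}^2;\mathbb Z(1))|=2.$$
So the sum formula follows once we show that neither $\Delta(q,q')$ nor $B(\mathfrak pq,\mathfrak pq')$ vanishes identically. Examples of rank two suffice, since we can add copies of $Q$.

Let $X=U(1)^3$ with $\tau(y,z,\zeta)=(y,z,-\zeta)$, so that $Y$ is a 3-torus. For $f,f'\in\{1,y,z\}$, the map $q_{f,f'}=\zeta\operatorname{diag}(f,f')$ is a sewing matrix. The map $X\to P$ given by $[1:\lambda]$, with $\lambda=e^{\operatorname{Re}\zeta}\zeta$, is equivariant. Define a homomorphism
$$\epsilon:\mathcal H^3(X)\to\mathbb Z_2$$
by pulling back along its graph, reducing mod 2 and evaluating on $[Y]$.

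If $q$ is independent of $y$ or of $z$, then $\epsilon\mathfrak d(q)=0$, because the pulled-back class comes from a 2-torus. For $q_{y,z}$, the preimage of $\Sigma$ is given by
$$\zeta z\lambda=1,\qquad-\zeta y=\lambda.$$
The solutions form the single orbit $(-1,-1,\pm i)$. The linearization of the second equation there forces $dy=d\zeta=0$, and the first then forces $dz=0$. So the intersection is transversal, and $\epsilon\mathfrak d(q_{y,z})=1$.

But $q_{y,z}\oplus q_{1,1}$ is homotopic to $q_{y,1}\oplus q_{z,1}$. Hence $\mathfrak d$ is not additive, that is, $\Delta\ne0$.

The reduction of $\operatorname{Bock}$ mod 2 is $Sq^1+w$. On the torus $Y$ we have $Sq^1=0$ and $w=[\zeta^2]$. Therefore
$$\epsilon B(\mathfrak pq_{y,1},\mathfrak pq_{z,1})=\big\langle w\,(w+[y])\,(w+[z]),[Y]\big\rangle=1.$$
This proves the sum formula.

The pairing $B$ is symmetric and biadditive. If $x$ is torsion, then $\rho x\in H^1(Y,F;\mathbb Z_2)$ maps to zero in $H^1(Y;\mathbb Z_2)$, so $\rho x\cup\rho x'=0$. Thus $B$ factors through $H^1_+(X)/\text{torsion}$, which is free of rank $b_1(Y)$ by (5). Choose a basis $(y_i)$ of this group and put
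$$h\Big(\sum_i m_iy_i\Big)=\sum_{i<k}m_im_k\,B(y_i,y_k)+\sum_i\binom{m_i}{2}B(y_i,y_i).$$
Then $h(x+x')-h(x)-h(x')=B(x,x')$. Since $\mathfrak p$ is additive, so is $\mathfrak d'$.

Finally, $\mathfrak d'$ is $\mathfrak d$ followed by the map $\xi\mapsto\xi-h(\int\xi)$. This map fixes $0$, and it is a bijection because $\int\circ\, h=0$. Part (i) completes the proof. ∎

## 5. Proof of Theorem B

We first find an essential pointed map $f:Z\to U(2n)$ that is zero on reduced cohomology with all coefficients.

For $n=1$, take $Z=S^4$ and let $f$ generate $\pi_4U(2)$. It factors through $S^3$, so it has the required property.

For $n\ge2$, take $Z=S^4\cup_2e^5$. Let $f$ be the pinch map $Z\to S^5$ followed by a generator $\phi$ of $\pi_5U(2n)=\pi_5SU(3)=\mathbb Z$. Then $f$ represents the nonzero element of $K^{-1}(Z)=\mathbb Z_2$.

We have $H_5(SU(3))\cong H_5(S^5)$ and the exact sequence
$$\pi_5SU(3)\to\pi_5S^5\to\pi_4SU(2)=\mathbb Z_2\to\pi_4SU(3)=0.$$
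So the Hurewicz image of $\phi$ is divisible by 2. For any abelian group $A$, the image of $\phi^*$ in $H^5(S^5;A)=A$ therefore lies in $2A$. It maps to zero in $H^5(Z;A)=A/2A$, as required.

Now let $X=G_+\wedge Z$, which is $Z\vee Z$ with the summands exchanged. Let $\mathrm{ev}:G_+\wedge W_n\to W_n$ be the action map, and put $q=\mathrm{ev}\circ(G_+\wedge f)$. The restriction of $q$ to one summand is $f$. So $q$ is essential, and stably so if $n\ge2$.

Let $I$ be a natural transformation from $\operatorname{Sew}_{2n}$ to an ordinary functor. Then $I(q)=(G_+\wedge f)^*I(\mathrm{ev})$. On an ordinary functor, $G_+\wedge f$ induces the same map as the constant map. Hence $I(q)=I(\text{constant})$. ∎

## 6. Proof of Theorem C

### Part (i)

The inclusions $U(2n)\subset U(2n+2)$ and $Sp(n)\subset Sp(n+1)$ are $4n$-connected and $(4n+2)$-connected, respectively. So $W_n\to W_{n+1}$ is $4n$-connected, as is its restriction to fixed sets. The deformation argument of Section 4 then gives $\operatorname{Sew}_{2n}(X)=KR^{-3}(X)$ for $n\ge2$.

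By Theorem A, $\mathfrak d'$ is onto. By (3), $\mathcal H^3(X)$ is unchanged on passing to the 4-skeleton. So $\ker\mathfrak d'$ consists of the classes that vanish on the 4-skeleton. This subgroup is the term $E_\infty^{5,-8}$ of the spectral sequence of the skeletal filtration [Br],
$$E_2^{p,t}=H^p_{\mathrm{Bredon}}(X;KR^t)\Longrightarrow KR^{p+t}(X).$$

The coefficient system $KR^t$ is $KO^t(\mathrm{pt})$ on the fixed orbit and $K^t(\mathrm{pt})$ on the free orbit. Its structure maps are complexification and conjugation [At]. Hence the rows $t=-3,-5,-7$ vanish. The rows $t=-4,-6,-8$ are $H^*_+(X)$, $H^*_-(X)$ and $H^*(Y)$.

The group $H^0_+(X)$ is pulled back from a point, so it supports no differential. Therefore
$$\ker\mathfrak d'=\operatorname{coker}\big(d_3:H^2_-(X)\to H^5(Y)\big).$$
The vanishing rows also show that $d_3$ is a natural operation $H^2_-(X)\to H^5(X/G)$ on all finite $G$-CW complexes.

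Let $\mathcal R=EG_+\wedge\mathbb{CP}^\infty$, with conjugation on the second factor. Its only fixed point is the base point, and its underlying space is a $K(\mathbb Z,2)$ with $\pi_2=\mathbb Z(1)$. So $\mathcal R$ represents $H^2_-$. It has finite skeleta, so a natural operation as above is determined by an element of
$$H^5(\mathcal R/G)=H^5(BO(2),BO(1))\subset H^5(BO(2))=\mathbb Z_2.$$
The inclusion holds because $BO(1)$ is a retract of $BO(2)$. Thus there is at most one nonzero operation, and it suffices to show that $d_3$ and $a^3$ are both nonzero.

Take $X=S^5$ with the involution $(x_0,x)\mapsto(x_0,-x)$. Then $H^k_G(X,F;-)=H^{k-1}(\mathbb{RP}^4;-)$. The operation $a^3$ sends $a$ to the generator $a^4$ of $H^5(Y)=\mathbb Z_2$. On the other hand,
$$KR^{-3}(X)=KO^{-3}(\mathrm{pt})\oplus KO^{2}(\mathrm{pt})=0,$$
so $d_3$ maps onto $H^5(Y)$. Hence $d_3=a^3$. ∎

### Part (ii)

Consider the map $(\det,\operatorname{Pf})$ from the space of rank-two sewing matrices to the space of pairs $(d,p)$. It is a fibration: a path $(d_t,p_t)$ lifts by multiplying with the continuous square root of $d_t/d_0$ that starts at 1.

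Since $X$ is connected and $F\neq\emptyset$, the fundamental group of the base is generated by the loop $(e^{2it}d,e^{it}p)$. This lifts to the loop $e^{it}q'$ at every point $q'$ of the fibre. So two elements of one fibre are homotopic exactly when they are homotopic within the fibre. The same holds over the 3-skeleton $X^3$.

A sewing matrix with invariant $\mathfrak d(q)$ has class $\mathfrak p(q)$, so it can be moved into the fibre through $q$. The restriction $\mathcal H^3(X)\to\mathcal H^3(X^3)$ is injective by (3). By Theorem A(i) for $X^3$, we must therefore count the components of this fibre that become the component of $q$ over $X^3$.

Put $g=Q^{-1}q$ and
$$V_x=\sqrt{\det q(x)}\cdot\mathbb R\,SU(2)\subset M_2(\mathbb C).$$
With the involution $\operatorname{adj}$, these spaces form a real $G$-vector bundle $V$ of rank four. A skew $2\times2$ matrix is determined by its Pfaffian. So our fibre is the space of equivariant unit sections of $V$ that agree with $g$ on $F$.

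On the quaternions $\mathbb R\,SU(2)$, the map $\operatorname{adj}$ is conjugation. Hence $V=L\oplus(L\otimes\mathrm{sgn})^{\oplus3}$, where $L=\sqrt{\det q}\cdot\mathbb R$ is pulled back from $Y$ and $w_1(L)=v$. Write $V=\mathbb Rg\oplus N$. The total Stiefel–Whitney class of $N$ in Borel cohomology is $(1+v)(1+v+w)^3$, so
$$w_1(N)=w,\qquad w_2(N)=w^2+wv.$$

The action is free outside $F$, so we may count sections over the Borel construction of $X$ relative to that of $F$. This pair has cohomological dimension at most four.

The sphere bundle $S(V)$ is the fibrewise one-point compactification of $N$, with $g$ at infinity. Its Thom class $\vartheta$ has coefficients in $\mathbb Z(1)$ and satisfies $Sq^2\bar\vartheta=w_2(N)\bar\vartheta$. So $\vartheta$ lifts to a fibrewise pointed map from $S(V)$ to the fibrewise homotopy fibre $\mathcal E$ of the stable operation
$$\Phi=Sq^2+w_2(N):K(\mathbb Z(1),3)\to K(\mathbb Z_2,5).$$

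On each fibre this is the Postnikov truncation of $S^3$ through degree four, which is 5-connected. Thus $S(V)$ and $\mathcal E$ have the same homotopy classes of sections. The relative section spaces, based at $g$, give the exact sequence
$$H^2_-(X)\xrightarrow{\Phi}H^4_G(X,F;\mathbb Z_2)\to\pi_0\Gamma(\mathcal E)\to H^3_-(X).$$
The last map is the primary difference from $g$. It vanishes exactly on the sections homotopic to $g$ over $X^3$. These correspond to the cosets of $\operatorname{im}\Phi$, and $Sq^2\bar z=\bar z^2$ in degree two. ∎

## 7. Consequences

In this section $X$ is connected, $F$ has $c\ge1$ components, and $b=b_1(Y)$. By (5),
$$H^1_+(X)\cong\mathbb Z^b\oplus\mathbb Z_2^{c-1}.$$

**Corollary 7.1.** *If $\dim X\le4$, there is an exact sequence*
$$0\to H^3_-(X)\to\ker\kappa\xrightarrow{\;\nu\;}H^1(X)/H^1_-(X)\to0.$$
*The image of $\kappa$ consists of the classes $z\in H^2_-(X)$ that vanish in $H^2(X)$ and satisfy $a^2z=0$.*

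*If $\dim X\le2$, then $\nu$ is an isomorphism, and $\mathfrak p:\operatorname{Sew}_{2n}(X)\to H^1_+(X)$ is bijective for every $n$.*

*Proof.* Combine Theorem A with (1) and Lemma 2.1. If $\dim X\le2$, then $H^3_-(X)=H^4_-(X)=0$. ∎

Over a one-dimensional complex $\kappa$ vanishes, so $\nu_q$ alone determines the homotopy class of $q$. This proves the conjecture in [DG, Remark 3.9] and shows that its determinant condition is redundant.

The next result determines the group extension in (2), since $H^3_-(X)/2$ injects into $H^3_G(X,F;\mathbb Z_2)$.

**Proposition 7.2.** *Let $\xi\in\mathcal H^3(X)$, and suppose that $\int\xi$ is the torsion class defined by $\varepsilon\in H^0(F;\mathbb Z_2)$. Then $2\xi=j(\eta)$ with $\bar\eta=w^2\,\delta\varepsilon$, where $\delta\varepsilon\in H^1_G(X,F;\mathbb Z_2)$ is the coboundary of $\varepsilon$.*

*Proof.* Let $f\in C^0(X)$ be the $\{0,1\}$-valued lift of $\varepsilon$, extended by zero off $F$. Since $\int$ is onto on cochains, we can represent $\xi$ by a cocycle $(\alpha,\beta,\gamma)$ with $(1+\tau)\alpha=\delta f$.

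On $F$ we have $2\alpha=\delta f=0$, so $(f,\alpha,\beta)\in D^2$. The cocycle equations $\delta\alpha=-(1-\tau)\beta$ and $\delta\beta=(1+\tau)\gamma$ give
$$2(\alpha,\beta,\gamma)-D(f,\alpha,\beta)=j\big((1-\tau)\gamma\big).$$
Modulo 2, the same equations say that the connecting map of $0\to\mathbb Z_2\to\mathbb Z_2[G]\to\mathbb Z_2\to0$ sends
$$\delta\varepsilon=[(1+\tau)\alpha]\mapsto[(1+\tau)\beta]\mapsto[(1+\tau)\gamma].$$
This connecting map is multiplication by $w$. ∎

Now let $X$ be a closed connected 3-manifold with a smooth involution $\tau\neq\mathrm{id}$ and $F\neq\emptyset$. Call a component of $F$, with normal bundle $N$, *odd* if it is a point, a circle with $w_1(N)\ne0$, or a surface with $w_1(N)^2\ne0$.

**Corollary 7.3.** *For every $n\ge1$ we have $\operatorname{Sew}_{2n}(X)=KR^{-3}(X)$, and this group is as follows.*

| | No odd component | Some odd component |
|---|---|---|
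| $X$ orientable and $\tau$ orientation-reversing | $\mathbb Z^{b+1}\oplus\mathbb Z_2^{c-1}$ | $\mathbb Z^{b+1}\oplus\mathbb Z_2^{c-2}$ |
| All other cases | $\mathbb Z^{b}\oplus\mathbb Z_2^{c}$ | $\mathbb Z^{b}\oplus\mathbb Z_4\oplus\mathbb Z_2^{c-2}$ |

*Proof.* By Theorem A it suffices to compute $\mathcal H^3(X)$. Remove an open invariant tubular neighbourhood of $F$ and divide by $\tau$. The result $Y_0$ is a compact 3-manifold. It is connected because $F$ does not locally separate $Y$. Its boundary consists of the projectivized normal bundles $\mathbb P(N_C)$ of the components $C$ of $F$.

By Poincaré–Lefschetz duality, $H^3_-(X)=H^3(Y_0,\partial Y_0;\mathbb Z(1))$ is $\mathbb Z$ in the first row of the table and $\mathbb Z_2$ in the second. Since $H^4_-(X)=0$, Lemma 2.1 gives
$$0\to H^3_-(X)\to\mathcal H^3(X)\to\mathbb Z^b\oplus\mathbb Z_2^{c-1}\to0.$$
By Proposition 7.2, the class of this extension is the homomorphism $\mathbb Z_2^{c-1}\to H^3_-(X)/2=\mathbb Z_2$ given by
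$$\varepsilon\mapsto\sum_C\varepsilon(C)\,\big\langle w^2,[\mathbb P(N_C)]\big\rangle.$$
By the projective bundle formula, $\langle w^2,[\mathbb P(N_C)]\rangle=1$ exactly when $C$ is odd.

If no component is odd, the extension splits. Otherwise, after a change of basis, exactly one summand $\mathbb Z_2$ is extended nontrivially. It gives $\mathbb Z$ in the first row and $\mathbb Z_4$ in the second. ∎

For the Brillouin torus $T^3$ we have $b=0$ and $c=8$, and we recover the known group $\mathbb Z\oplus\mathbb Z_2^6$. For $\mathbb{RP}^2\times S^1$ with the involution $([x_0:x_1:x_2],k)\mapsto([x_0:-x_1:-x_2],-k)$, we obtain $\mathbb Z_4\oplus\mathbb Z_2^2$.
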